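# A short proof of the block theorem for cuspidal $\mathfrak{sl}_n$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Stroppel described all blocks of cuspidal weight and generalized weight $\mathfrak{sl}_n$-modules. We give a short proof of their theorem. A weight space of a cuspidal module carries an action of $\mathfrak{gl}_{n-2}$, and after a standard translation only exterior powers occur in it. A single commutation relation, evaluated on exterior powers, then gives the quiver and relations of the block. The classification of simple cuspidal modules is not used.

## 1. Introduction

Let $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$ with $n\ge2$, and put $m=n-2$. All generalized weight spaces are assumed finite-dimensional. A generalized weight module is *cuspidal* if every root vector acts bijectively. Let $\hat{\mathcal C}$ be the category of finitely generated cuspidal generalized weight modules, and $\mathcal C$ its full subcategory of weight modules. For an algebra $R$, write $R\text{-fd}$ for its category of finite-dimensional modules.

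For $n>2$, let $\Gamma$ be the quiver with vertices $0,\dots,m$ and arrows $a_r:r-1\to r$ and $b_r:r\to r-1$ for $1\le r\le m$. Paths compose from right to left, and $1_r$ is the trivial path at $r$. The Brauer tree algebra $A=A^{n-1}$, graded by path length, is $\mathbb C\Gamma$ modulo the relations

- $a_{r+1}a_r=0=b_rb_{r+1}$ and $b_{r+1}a_{r+1}=a_rb_r$, if $n>3$;
- $a_1b_1a_1=0=b_1a_1b_1$, if $n=3$.

Put $a=\sum a_r$ and $b=\sum b_r$, and let $t$ be a central variable of degree $2$. Define $B$ as $\mathbb C\Gamma[t]$ modulo
$$a^2=b^2=0,\qquad aba=ta,\qquad bab=tb,\qquad (ab+ba)1_r=t1_r\quad(0<r<m).\tag{1}$$
Let $\hat B=B\otimes_{\mathbb C[t]}\mathbb C[[t]]$.

**Theorem** ([MS, Theorem 1]).

1. *Every non-integral or singular block of $\mathcal C$ is equivalent to $\mathbb C[[x]]\text{-fd}$.*
2. *Every non-integral or singular block of $\hat{\mathcal C}$ is equivalent to $\mathbb C[[x_1,\dots,x_n]]\text{-fd}$.*
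3. *For $n>2$, every regular integral block of $\mathcal C$ is equivalent to $\hat B\text{-fd}$. The algebra $\hat B$ is a flat one-parameter deformation of $A$ that is infinitesimally non-trivial. Up to rescaling $t$, $B$ is the unique graded deformation with these properties. Moreover, $\hat B$ is the completion of a Koszul algebra at its graded radical.*
4. *For $n>2$, every regular integral block of $\hat{\mathcal C}$ is equivalent to $\hat B[[x_2,\dots,x_n]]\text{-fd}$. This algebra, the completed tensor product of $\hat B$ and $\mathbb C[[x_2,\dots,x_n]]$, is a flat $n$-parameter deformation of $A$.*

### Previous proofs

Grantcharov and Serganova [GS] first determined the blocks of $\mathcal C$. They start from Mathieu's classification of simple modules [M] and compute extensions between them. They then construct injectives in a completed category and translate these from singular to regular blocks.

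Mazorchuk and Stroppel [MS] proved the full theorem. They use the classifications of Mathieu and of Britten–Lemire, Gelfand–Zetlin theory, an induction on $n$, translation through walls, and the Hochschild cohomology of Brauer tree algebras. A separate argument shows that the resulting deformation is non-trivial.

A related line of work concerns the minimal finite $W$-algebra. Premet [Pr] gave a presentation of it and related it to a localization of $U(\mathfrak g)$. Liu and Li [LL] and Liu [L] showed that it is a tensor factor of such localizations. Liu and Li also identified its finite-dimensional blocks with blocks of $\mathcal C$, and then obtained their structure from [GS]. Petukhov [Pe] treated these blocks outside type $A$, using primitive ideals and projective functors.

### What is new

We compute the modules over this algebra directly and deduce the theorem from them. The new steps are a bound on their weights (Lemma 5) and a calculation on exterior powers (Proposition 6). The calculation produces exactly the relations (1), so there is no unknown deformation to identify. Weight and generalized weight modules are treated together, and regular blocks are computed independently of singular ones. We also prove the uniqueness of the deformation without Hochschild cohomology.

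Propositions 2 and 3 are explicit versions of results of [Pr, LL, L], and we prove them in full. The use of localization for cuspidal modules is Mathieu's. The monomial presentation of $B$ and the initial reduction by translation appear in [GS, MS].

We use textbook facts: the PBW theorem, complete reducibility, Harish-Chandra's description of central characters, and Ore localization at commuting locally ad-nilpotent elements. The only other input is the following standard result, which both earlier proofs also use.

**Translation principle** ([BG, Theorem 4.1]; see also [E, Theorem 24.1]). *Let two central characters have $\rho$-shifted parameters $\lambda,\lambda'$ on which no positive coroot takes a negative integer value. Suppose that $\lambda-\lambda'$ is integral and that $\lambda,\lambda'$ have the same stabilizer in the Weyl group. Then the categories of $\mathfrak g$-modules with these generalized central characters are equivalent. The functors in both directions are direct summands of tensoring with finite-dimensional modules.*

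## 2. The algebra $B$

**Proposition 1.** *Let $n>2$.*

(a) *$B$ is free of finite rank over $\mathbb C[t]$, and $B/tB\cong A$. The deformation $B/t^2B$ is non-trivial.*

(b) *$B$ has a Koszul grading, and $\hat B$ is its completion at the graded radical.*

(c) *Every graded flat deformation of $A$ over $\mathbb C[s]$, with $\deg s>0$, is obtained from $B$ by a substitution $t\mapsto\sigma$, where $\sigma\in\mathbb C[s]$ is homogeneous of degree $2$.*

In (c), $\sigma$ is $0$, $\kappa s$ or $\kappa s^2$ with $\kappa\neq 0$. Only $\kappa s$ gives a deformation that is non-trivial modulo $s^2$. So the proposition contains all the ring-theoretic assertions of the theorem.

*Proof.* Add to $\Gamma$ a loop $f_0$ at $0$ and a loop $f_{m+1}$ at $m$. Call the subscript of an arrow its *colour*. Let $B'$ be the path algebra of this quiver modulo all products of two arrows of different colours. It has a basis consisting of the trivial paths and the paths of one colour.

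At each vertex $r$ there are two shortest cycles of one colour: $u_r$ of colour $r$, and $v_r$ of colour $r+1$. The element $t=\sum_r(u_r+v_r)$ is central and satisfies (1), so we get a homomorphism $B\to B'$. Its inverse is given by
$$f_0\mapsto t1_0-b_1a_1,\qquad f_{m+1}\mapsto t1_m-a_mb_m,$$
since the relations involving the loops become the cubic relations in (1). We identify $B$ with $B'$.

(a) We have $1_rB1_r=\mathbb C[u_r,v_r]/(u_rv_r)$, which is free over $\mathbb C[t]$ on $1_r,u_r$. The other nonzero spaces $1_rB1_{r'}$ are each free on one arrow.

For $m\ge2$, the cubic relations in (1) follow from the others. Hence, for every $m\ge1$, replacing $b_r$ by $(-1)^rb_r$ identifies $B/tB$ with $A$. We use this identification from now on.

A trivialization $B/t^2B\cong A[t]/(t^2)$ would send $a,b$ to $a+ta'$, $b+tb'$ with $a',b'\in A$. The coefficient of $t$ in $aba=ta$ would give $a=a'ba+ab'a+aba'\in\operatorname{rad}^2A$, which is false.

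(b) Give all arrows, including the loops, degree $1$. Two arrows $\gamma,\gamma'$ leave each vertex, and the graded radical of the corresponding projective is $B\gamma\oplus B\gamma'$. If $\gamma$ ends at $r$, the kernel of $B1_r\to B\gamma$ is $B\gamma''$, where $\gamma''$ is the arrow of the other colour leaving $r$. Iterating gives linear resolutions of the graded simple modules, so $B$ is Koszul. The ideal $J$ generated by the arrows satisfies $J^3\subset tB\subset J$, so the $J$-adic completion is $\hat B$.

(c) Let $A'$ be such a deformation. Its degree zero part is that of $A$, so it contains the $1_r$. Each $1_rA'1_{r'}$ is free over $\mathbb C[s]$ on any homogeneous lift of a basis of $1_rA1_{r'}$. Choose such lifts of the arrows. Then $a^2=b^2=0$, and
$$a_rb_ra_r=\sigma_ra_r,\qquad b_ra_rb_r=\sigma_r'b_r$$
with $\sigma_r,\sigma_r'\in\mathbb C[s]$ homogeneous of degree $2$. Computing $b_ra_rb_ra_r$ in two ways gives $\sigma_r=\sigma'_r$.

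For $0<r<m$, the element $a_rb_r+b_{r+1}a_{r+1}$ has degree $2$ and vanishes modulo $s$. It therefore equals $\pi_r1_r$ with $\pi_r\in\mathbb C[s]$. Multiplying by $a_r$ on the right, or by $a_{r+1}$ on the left, gives $\sigma_r=\pi_r=\sigma_{r+1}$.

Thus (1) holds with $t=\sigma_1$. The resulting map $B\otimes_{\mathbb C[t]}\mathbb C[s]\to A'$ of graded free modules is the identity modulo $s$, so it is an isomorphism. ∎

By (b), the simple objects of $\hat B\text{-fd}$ are the one-dimensional modules at the vertices. Neighbouring ones have non-split extensions in both directions: let one of $a_r,b_r$ act by $1$, and let all other arrows and $t$ act by $0$.

## 3. Splitting off differential operators

Choose $z\in\mathbb C$ and identify $U=U(\mathfrak g)$ with $U(\mathfrak{gl}_n)/(\sum_cE_{cc}-z)$. Let $Z$ be its centre, and let $C=\sum_{c,d}E_{cd}E_{dc}\in Z$.

The indices $c,d$ run over $1,\dots,n$, while $i,j,k,l$ run over $1,\dots,m$. The two remaining indices are called $p=n-1$ and $q=n$. Put $e=E_{pq}$, and in $U_e=U[e^{-1}]$ set
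$$g=E_{pp},\qquad h=E_{qq},\qquad y_i=E_{iq}e^{-1},\qquad \partial_i=E_{pi}.$$
We have $[\partial_i,y_j]=\delta_{ij}$ and $[e,h]=e$, and all other pairs among $e,h,y_i,\partial_i$ commute. So $e^{\pm1},h,y_i,\partial_i$ generate a copy $D$ of the algebra of differential operators on $\mathbb C^\times\times\mathbb C^m$. This algebra is simple with centre $\mathbb C$.

Define $L_{ij},P_i,Q_j\in U_e$ by
$$\begin{aligned}
E_{ij}&=L_{ij}+y_i\partial_j,\\
E_{ip}&=P_i+y_ig-\textstyle\sum_ky_kL_{ik},\\
E_{qj}e&=Q_j+h\partial_j-\textstyle\sum_kL_{kj}\partial_k.
\end{aligned}\tag{2}$$
Let $W$ be the subalgebra generated by the $L_{ij},P_i,Q_j$ and $C$. Write $\ell=\sum_kL_{kk}$ and $C_L=\sum_{k,l}L_{kl}L_{lk}$.

**Proposition 2.** *We have $U_e=D\otimes W$ and $Z\subset W$. The defining relations of $W$ say that $C$ is central and that*
$$[L_{ij},L_{kl}]=\delta_{jk}L_{il}-\delta_{il}L_{kj},\quad [L_{ij},P_k]=\delta_{jk}P_i,\quad [L_{ij},Q_k]=-\delta_{ik}Q_j,\tag{3}$$
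$$[P_i,P_j]=[Q_i,Q_j]=0,\tag{4}$$
$$[P_i,Q_j]=\sum_kL_{kj}L_{ik}-(z-\ell+1)L_{ij}+\frac{\delta_{ij}}2\Big((z-\ell)(z-\ell+m+1)-2\ell+C_L-C\Big).\tag{5}$$

*Proof.* **The tensor product.** The left sides of (2) have the following commutators.

| $Y$ | $[Y,E_{ij}]$ | $[Y,E_{ip}]$ | $[Y,E_{qj}e]$ |
|---|---|---|---|
| $h$ | $0$ | $0$ | $0$ |
| $e$ | $0$ | $-y_ie$ | $\partial_je$ |
| $\partial_k$ | $\delta_{ki}\partial_j$ | $\delta_{ki}g-E_{ik}$ | $0$ |
| $y_ke=E_{kq}$ | $-\delta_{kj}y_ie$ | $0$ | $(E_{kj}-\delta_{kj}h)e$ |

The element $y_i\partial_j$ has the same commutators as $E_{ij}$, so $L_{ij}$ commutes with $D$. Using this together with $[e,g]=-e$, $[\partial_k,g]=-\partial_k$ and $[E_{kq},g]=0$, the last two columns show in the same way that $P_i$ and $Q_j$ commute with $D$.

The algebra $DW$ contains $E_{pq},E_{qq},E_{iq},E_{pi}$. We then obtain successively $E_{ij}$ from (2), $g$ from the trace, $E_{ip}$ and $E_{qj}$ from (2), and $E_{qp}$ from $C$. Hence $D\otimes W\to U_e$ is onto. Since $D$ is central simple, the kernel is generated by its intersection with $W$, so it is zero. The centralizer of $D$ is therefore $W$, and $Z\subset W$.

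**The relations hold.** On $W$ we have $\operatorname{ad}L_{ij}=\operatorname{ad}E_{ij}$, and (2) is covariant under $\mathfrak{gl}_m$. This gives (3).

Write $\equiv$ for congruence modulo the subspace $\sum_ky_kU_e+\sum_kU_e\partial_k$. This subspace meets $W$ trivially, as one sees from the basis of $D$ with all $y$'s on the left and all $\partial$'s on the right. So it suffices to prove (4) and (5) as congruences.

Put $F_j=E_{qj}e$ and $T_{kj}=L_{kj}-\delta_{kj}h$. By (2),
$$Q_j=F_j+\textstyle\sum_kT_{kj}\partial_k,\qquad[\partial_k,F_j]=0,\qquad[y_k,F_j]=T_{kj},\qquad[y_k,E_{jp}]=y_jy_k.$$
Relation (4) follows:
$$[P_i,P_j]\equiv[P_i,E_{jp}]\equiv[E_{ip},E_{jp}]=0,\qquad [Q_i,Q_j]\equiv[F_i,F_j]=F_i\partial_j-F_j\partial_i\equiv0.$$

Next, $[E_{ip},F_j]=-\delta_{ij}E_{qp}e+F_jy_i\equiv-\delta_{ij}E_{qp}e-T_{ij}$. Also $[y_kY,F_j]\equiv T_{kj}Y$ for every $Y\in U_e$. With $\Delta=h(g+1)-E_{qp}e$, we get
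$$\begin{aligned}
[P_i,Q_j]\equiv[P_i,F_j]&\equiv-\delta_{ij}E_{qp}e-T_{ij}(g+1)+\textstyle\sum_kT_{kj}L_{ik}\\
&=\textstyle\sum_kL_{kj}L_{ik}-L_{ij}(g+h+1)+\delta_{ij}\Delta.
\end{aligned}$$
To eliminate $\Delta$, expand the Casimir element:
$$\begin{aligned}
C={}&g^2+h^2+g-h+2E_{qp}e+\textstyle\sum_{k,l}E_{kl}E_{lk}\\
&+\textstyle\sum_k\big(2E_{kp}\partial_k+2y_keE_{qk}+g+h-2E_{kk}\big)\\
\equiv{}&(g+h)(g+h+m+1)-2\Delta+C_L-2\ell.
\end{aligned}$$
Since $g+h=z-\ell-\sum_ky_k\partial_k$, we may replace $g+h$ by $z-\ell$ in both results. This gives (5).

**The relations suffice.** Assign degrees $2,3,3,4$ to $L,P,Q,C$. Each relation expresses a commutator by terms of lower degree, so ordered monomials span the abstract algebra with these relations.

These monomials are linearly independent in $U_e$. Indeed, take the PBW symbols in $S(\mathfrak g)[e^{-1}]$ of the $n^2-1$ elements $e,h,y_i,\partial_i,L_{ij},P_i,Q_i,C$. Solving for the $E_{cd}$ as above shows that the symbols generate the fraction field of $S(\mathfrak g)$. As $\dim\mathfrak g=n^2-1$, they are algebraically independent. ∎

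## 4. Passing to one weight space

If all root vectors act injectively on a generalized weight module, then its multiplicities are constant on cosets of the root lattice, so it is cuspidal. Hence submodules of cuspidal modules are cuspidal, and a cuspidal module supported on one coset has finite length. Decomposing by generalized central character $\chi$ and by coset $\xi$ gives
$$\hat{\mathcal C}=\bigoplus\hat{\mathcal C}_{\chi,\xi},\qquad \mathcal C=\bigoplus\mathcal C_{\chi,\xi}.$$

Let $S$ be the Ore set generated by the commuting root vectors $e,E_{1q},\dots,E_{mq}$, and let $U_S$ be the localization. Let $\mathcal L_{\chi,\xi}$ be the category of generalized weight modules with generalized central character $\chi$ and support in $\xi$ on which $S$ acts bijectively. Its objects are $U_S$-modules, and its cuspidal objects form $\hat{\mathcal C}_{\chi,\xi}$.

Let $\mathcal W_\chi\subset W\text{-fd}$ consist of the modules on which $Z$ has generalized character $\chi$.

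**Proposition 3.** *The category $\mathcal L_{\chi,\xi}$ is equivalent to the category of objects of $\mathcal W_\chi$ equipped with commuting nilpotent endomorphisms $x_2,\dots,x_n$. Weight modules correspond to $x_2=\dots=x_n=0$.*

*Proof.* We have $U_S=D[y_1^{-1},\dots,y_m^{-1}]\otimes W$. This algebra is graded by the root lattice, and each degree contains exactly one unit of the form $y^\gamma e^N$ with $\gamma\in\mathbb Z^m$, $N\in\mathbb Z$. Let $U_S^0$ be the degree zero part. The polynomial algebra $H=\mathbb C[E_{11},\dots,E_{mm},h]$ is the enveloping algebra of the Cartan subalgebra, and it is central in $U_S^0$.

For $w\in W$ with $[E_{ii},w]=\gamma_iw$ for all $i$, put $\iota(w)=y^{-\gamma}w$. This defines an algebra embedding $\iota:W\to U_S^0$ that fixes $Z$ and the $L_{ii}$. The monomials in $y_1\partial_1,\dots,y_m\partial_m,h$ form a basis of $U_S^0$ as a right $\iota(W)$-module. Since $E_{ii}=y_i\partial_i+L_{ii}$, the monomials in $E_{11},\dots,E_{mm},h$ form another basis. Thus $U_S^0\cong H\otimes W$.

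Fix $\mu\in\xi$. The generalized weight space $M^\mu$ of $M\in\mathcal L_{\chi,\xi}$ is an $H\otimes W$-module. Let $x_2,\dots,x_n$ be the nilpotent parts of the $n-1$ generators of $H$. The functor $M\mapsto M^\mu$ has the quasi-inverse
$$V\mapsto U_S\otimes_{U_S^0}V=\bigoplus_{\gamma,N}y^\gamma e^N\otimes V.$$
The algebra $H$ acts semisimply on this module exactly when it does so on $V$. ∎

**Lemma 4.** *Let $0\to M'\to M\to M''\to0$ be a non-split sequence in $\mathcal L_{\chi,\xi}$, with $M''$ a simple object of that category. If $M'$ is cuspidal, so is $M''$.*

*Proof.* Let $X$ be a root vector. Since $\operatorname{ad}X$ is nilpotent on $\mathfrak g$, the vectors of $M$ killed by a power of $X$ form a $\mathfrak g$-submodule $T$. We have $T\cap M'=0$, so the $U_S$-submodule $S^{-1}T$ also meets $M'$ trivially. If it were nonzero, it would split the sequence.

Thus every root vector is injective on $M$, and $M$ is cuspidal. Root vectors are now bijective on $M'$ and $M$, hence on $M''$. ∎

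## 5. Finite-dimensional $W$-modules

In this section $m\ge1$. Identify a central character $\chi$ with the multiset $\{\lambda_c+n-c\}_{c=1}^n$, where $(\lambda_1,\dots,\lambda_n)$ is a highest weight with that character and $\sum\lambda_c=z$. Changing $z$ shifts all entries by the same number. The character is integral when all entries are congruent modulo $\mathbb Z$, and singular when two entries coincide.

The *weights* of a finite-dimensional $W$-module are the joint eigenvalues $\nu=(\nu_1,\dots,\nu_m)$ of $L_{11},\dots,L_{mm}$. By (3), the set of weights is invariant under permutations. For a simple module, any two weights differ by an integer vector, so all coordinates of all weights are congruent modulo $\mathbb Z$.

**Lemma 5.** *Let $V\in\mathcal W_\chi$ be simple. Let $\alpha$ be the least and $\beta$ the greatest coordinate occurring in its weights. Then $\alpha$ and $\beta+m$ are entries of $\chi$.*

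*Proof.* For every $D$-module $K$, the $U$-module $K\otimes V$ has central character $\chi$. We construct highest weight vectors $w=w_0\otimes v$ in two such modules. Let $\kappa\in\mathbb C$ be a parameter.

*First choice.* Take a joint eigenvector $v$ with $(\nu_m,\dots,\nu_1)$ lexicographically least. Then $\nu_m=\alpha$, and $v$ is killed by all $Q_j$ and by all $L_{ij}$ with $i<j$. Let $w_0\neq0$ be the class of $1$ in $K=D/(D(h-\kappa)+\sum D\partial_i)$. By (2),
$$E_{pj}w=E_{qj}w=0,\qquad E_{ij}w=L_{ij}w.$$
Order the indices as $q,p,1,\dots,m$.

*Second choice.* Take $v$ with $(\nu_1,\dots,\nu_m)$ lexicographically greatest. Then $\nu_1=\beta$, and $v$ is killed by all $P_i$ and by all $L_{ij}$ with $i<j$. Let $w_0\ne0$ be the class of $1$ in $K=D/(D(h-\kappa)+\sum Dy_i)$. By (2),
$$E_{ij}w=(L_{ij}-\delta_{ij})w,\qquad E_{iq}w=E_{ip}w=0.$$
Order the indices as $1,\dots,m,q,p$.

In either case $w$ is a weight vector killed by all positive root vectors for the chosen order, except possibly $E_{qp}$. Therefore
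$$\chi(C)w=Cw=\varphi(\kappa)w+2eE_{qp}w,$$
where $\varphi$ is a polynomial with leading term $2\kappa^2$. Choose $\kappa$ with $\varphi(\kappa)=\chi(C)$. Since $e$ is invertible, $E_{qp}w=0$, so $w$ is a highest weight vector.

Permuting the indices fixes $Z$, so we can read $\chi$ from the weight of $w$ in the chosen order. In the first case its last coordinate is $\alpha$, which gives the entry $\alpha$. In the second its first coordinate is $\beta-1$, which gives the entry $\beta-1+n-1=\beta+m$. ∎

**Proposition 6.**

(a) *For any $z$, the finite-dimensional $W$-modules with all weights equal to $0$ form a category equivalent to $\mathbb C[[t]]\text{-fd}$.*

(b) *For $z=0$, the finite-dimensional $W$-modules with all weights in $\{0,1\}^m$ form a category equivalent to $\hat B\text{-fd}$.*

*Proof.* (a) The elements $P_i$, $Q_i$ and $L_{ij}$ with $i\ne j$ change weights, so they act by zero. Since $L_{ii}-L_{jj}=[L_{ij},L_{ji}]$, all the $L_{ii}$ act by one nilpotent operator $t$. Relation (5) then says only that $C$ is a certain polynomial in $t$. Conversely, any nilpotent $t$ defines a module in this way.

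(b) Let $V$ be such a module, and write the nilpotent part of $\ell$ on $V$ as $m\tau$. The generators of $W$ are eigenvectors of $\operatorname{ad}\ell$, so $\tau$ commutes with $W$.

The operators $L_{ij}-\delta_{ij}\tau$ define a representation of $\mathfrak{gl}_m$ in which the centre acts semisimply. It is therefore completely reducible. Its highest weights lie in $\{0,1\}^m$, so its constituents are the exterior powers $\Lambda^r=\Lambda^r\mathbb C^m$.

Let $\psi_i$ and $\psi_i^*$ be exterior multiplication and contraction, so that $\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{ij}$. The only exterior power in $\mathbb C^m\otimes\Lambda^r$ is $\Lambda^{r+1}$, and it occurs once when $r<m$. The dual statement holds for $(\mathbb C^m)^*\otimes\Lambda^r$. Hence (3) says precisely that
$$V=\bigoplus_{r=0}^m\Lambda^r\otimes V_r,\qquad L_{ij}=\psi_i\psi_j^*+\delta_{ij}\tau,\qquad P_i=\psi_i\otimes a,\qquad Q_j=\psi_j^*\otimes b,$$
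for unique maps $a:V_r\to V_{r+1}$ and $b:V_{r+1}\to V_r$ commuting with $\tau$. Here $\tau$ and $C$ act on the multiplicity spaces $V_r$. We now rewrite the remaining relations in terms of these data.

Since $[P_i,P_j]=2\psi_i\psi_j\otimes a^2$, and similarly for $Q$, relation (4) is equivalent to $a^2=b^2=0$.

On $\Lambda^r\otimes V_r$ we have $\sum_k\psi_k\psi_k^*=r$. This gives $\ell=r+m\tau$ and
$$\sum_kL_{kj}L_{ik}=(1-r+2\tau)\psi_i\psi_j^*+\delta_{ij}(r+\tau^2),\qquad C_L=r(1-r+2\tau)+m(r+\tau^2).$$
Substituting into the right side of (5), with $z=0$, yields
$$t\,\psi_i\psi_j^*+\delta_{ij}(rt-\omega),\qquad\text{where}\quad t=n\tau,\quad \omega=\tfrac12\big(C-n(n-1)\tau(\tau-1)\big).$$
The left side of (5) is $\psi_i\psi_j^*\otimes ab-\psi_j^*\psi_i\otimes ba$. So (5) reads
$$\psi_i\psi_j^*\otimes\big(ab-(r+1)t+\omega\big)=\psi_j^*\psi_i\otimes\big(ba+rt-\omega\big).$$
The operators $\psi_i\psi_i^*$ and $\psi_i^*\psi_i$ are complementary projections of $\Lambda^r$. They are nonzero exactly when $r>0$ and $r<m$, respectively. Thus (5) is equivalent to
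$$\omega=(r+1)t-ab\ \text{ on }V_r\ \ (r>0),\qquad \omega=rt+ba\ \text{ on }V_r\ \ (r<m).\tag{6}$$

These equations determine $\omega$, and hence $C$. They are consistent exactly when $ab+ba=t$ on $V_r$ for $0<r<m$. They also give
$$a\omega-\omega a=2(aba-ta),\qquad \omega b-b\omega=2(bab-tb).$$
So $C$ is central exactly when $aba=ta$ and $bab=tb$.

The defining relations of $W$ are therefore equivalent to (1), with $t$ nilpotent. By Schur's lemma, $W$-homomorphisms correspond to families of maps between the multiplicity spaces that commute with $a,b,t$. Hence $V\mapsto\bigoplus_rV_r$ is the required equivalence. ∎

## 6. Proof of the theorem

By Proposition 1, only the equivalences of categories remain to be proved.

**Reduction.** Call $\chi$ *gapless* if, in each class modulo $\mathbb Z$, its distinct entries are consecutive. Given any $\chi$, list its entries class by class in decreasing order. Close the gaps by integer shifts that preserve the order and the equalities. This preserves integrality and singularity, and the translation principle applies to the two characters.

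Translation preserves $\hat{\mathcal C}$ and $\mathcal C$. Indeed, on the tensor product of a cuspidal module with a finite-dimensional one, a root vector acts as an invertible operator plus a commuting nilpotent one. We may therefore assume that $\chi$ is gapless. Fix $\xi$ with $\hat{\mathcal C}_{\chi,\xi}\neq0$. By Proposition 3, $\mathcal W_\chi\ne0$.

**The category $\mathcal W_\chi$.** Put $R=\hat B$ if $n>2$ and $\chi$ is regular integral, and $R=\mathbb C[[t]]$ otherwise. We claim that $\mathcal W_\chi\simeq R\text{-fd}$. For $n=2$ this is clear, because $W=\mathbb C[C]$.

Let $n>2$. By Lemma 5 and gaplessness, one class contains at least $m+1=n-1$ distinct entries of $\chi$. Choose $z$ so that the least entry in this class is $0$. Then
$$\chi=\{0,1,\dots,m,\zeta\},\qquad\text{with }\zeta\notin\mathbb Z\ \text{ or }\ \zeta\in\{0,\dots,m+1\}.$$
Apply Lemma 5 to any simple object of $\mathcal W_\chi$. The entries $\alpha$ and $\beta+m$ are distinct and congruent, so they are integers. There are two cases.

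- If $\chi$ is non-integral or singular, then $\zeta\ne m+1$, so $0\le\alpha\le\beta\le0$.
- If $\chi$ is regular integral, then $\zeta=m+1$ and $z=0$, so $0\le\alpha\le\beta\le1$.

Thus $\mathcal W_\chi$ lies in the category of Proposition 6(a) or 6(b), respectively. That category is the direct sum of its parts with fixed generalized central character. It is also indecomposable, being equivalent to $R\text{-fd}$. So it equals $\mathcal W_\chi$, which proves the claim.

**Conclusion.** Proposition 3 now gives
$$\mathcal L_{\chi,\xi}\simeq R[[x_2,\dots,x_n]]\text{-fd},$$
with weight modules corresponding to $R\text{-fd}$.

This category contains a nonzero cuspidal object, hence a cuspidal simple object. If $R=\mathbb C[[t]]$, there is no other simple object. If $R=\hat B$, neighbouring simple objects have non-split extensions in both directions, so all of them are cuspidal by Lemma 4. Extensions of cuspidal modules are cuspidal, so $\mathcal L_{\chi,\xi}=\hat{\mathcal C}_{\chi,\xi}$. Therefore
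$$\hat{\mathcal C}_{\chi,\xi}\simeq R[[x_2,\dots,x_n]]\text{-fd},\qquad \mathcal C_{\chi,\xi}\simeq R\text{-fd}.$$
Both categories are indecomposable, so they are the blocks. This proves all four parts. ∎
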